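\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\cb}{\mathcal B}
\newcommand{\cc}{\mathcal C}
\newcommand{\cp}{\mathcal P}
\newcommand{\gp}{\mathfrak P}
\newcommand{\bc}{\mathbb C}
\newcommand{\mat}{\mathbb M}
\newcommand{\om}{\omega}
\newcommand{\f}{\varphi}
\newcommand{\ip}[2]{\langle #1\,|\,#2\rangle}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{rem}{Remark}

\begin{document}

\title[Standard forms and their fibres]
{On the standard form of a von Neumann algebra and of its fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fidaleo and Zsid\'o characterized the standard form of a von Neumann algebra $M$, reduced along a central subalgebra $Z$, by antilinear maps which carry $M$ onto $M'$ and act on the centre as the $*$-operation. We show that arbitrary bijections, or automorphisms of a projection lattice, suffice, and we replace the condition on the centre by the weakest possible one. We also prove that the reduction commutes with taking commutants at every point of the spectrum of $Z$, which answers a question left open by them, and that every fibre of a standard algebra is a standard form in the sense of Haagerup. Conversely, standardness of the fibres implies that of $M$ under a necessary cardinality condition. This condition is automatic on separable Hilbert spaces, and it can be omitted for all $M$ exactly when $Z$ is atomic.
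\end{abstract}

\maketitle

\section{Introduction}

Our terminology follows \cite{SZ}, with these conventions.
\begin{itemize}
\item Inner products $(\,\cdot\,|\,\cdot\,)$ are linear in the first variable, $[S]$ is the projection onto the closed linear span of $S$, and $\f_\xi(a):=(a\xi\,|\,\xi)$.
\item $Z(M)$ and $\cp(M)$ are the centre and the projection lattice of a von Neumann algebra $M$. We write $z_M(g)$ for the central support of $g$, $l(a)$ for the left support of $a$, and $M_g$ for the algebra induced by $g\in\cp(M')$.
\item A projection is of \emph{countable type} in $M$ if it majorises no uncountable orthogonal family of non-zero projections of $M$. We apply the term to $M$ when it applies to its unit.
\item $M\subset\cb(H)$ is \emph{standard}, or in \emph{standard form}, if some antiunitary involution $J$ satisfies $JMJ=M'$ and $JzJ=z^*$ for $z\in Z(M)$.
\item $(M,H,J,\gp)$ is a \emph{Haagerup standard form} if, in addition, $\gp\subset H$ is a self-dual cone, fixed pointwise by $J$, with $aJaJ\gp\subset\gp$ for $a\in M$.
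\item We always consider von Neumann algebras
\begin{equation}\label{setting}
1_H\in Z\subset M\subset N:=Z'\subset\cb(H).
\end{equation}
Thus $Z\subset C:=Z(M)$ and $M'\subset N$. The Gelfand spectrum of $Z$ is $\Omega$. An abelian projection $e\in N$ is called \emph{full} if $z_N(e)=1$.
\end{itemize}

Direct integral theory needs separability. Following \cite{SZ2}, Fidaleo and Zsid\'o \cite{FZ} replace it by the action $L^{Ne}(a)x=ax$ of $N$ on the Hilbert $Z$-module $Ne$, where $e$ is a full abelian projection. Their main result, \cite[Theorem 6]{FZ}, extends \cite[Theorem 2.4]{FZ0} and lists conditions equivalent to the standardness of $M$. The weakest ones ask that $M$ be carried onto $M'$ by an antilinear multiplicative bijection of $N$, or by a $Z$-antilinear bijection $T:Ne\to Nf$, the action on $Z(M)$ being the $*$-operation. The strongest module condition provides, for a suitable $e=f$, such a $T$ which is an antiunitary involution fixing $e$.

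They also decompose $Ne$ into Hilbert spaces $H_\om$, $\om\in\Omega$, carrying representations $\pi_\om$ of $N$. However, their theorem says nothing about the \emph{fibres} $M_\om:=\pi_\om(M)''$, and at the end of \cite[Section 5]{FZ} it is left open whether $M_\om=\pi_\om(M')'$.

Our main result, Theorem \ref{main}, improves this characterization in three ways.
\begin{itemize}
\item Antilinearity and additivity are superfluous: $T$ may be any bijection. It is even enough to have an order automorphism of $\cp(N)$ carrying $\cp(M)$ onto $\cp(M')$.
\item The action on the centre is only required not to interchange two non-zero orthogonal projections. No weaker requirement on this action suffices.
\item The conjugation and the positive cone descend to Haagerup standard forms of \emph{all} the fibres. Conversely, if $H$ is separable, a dense set of standard fibres forces $M$ to be standard. In general a cardinality condition has to be added.
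\end{itemize}
The theorem also determines when every $e$ is suitable.

For $Z=\ell^\infty(\mathbb N)$ the fibres are Groh--Raynaud ultraproducts. Their commutants and standard forms were found by Raynaud \cite{R} and by Ando and Haagerup \cite[Theorems 3.18 and 3.22]{AH}; our Theorems \ref{comm} and \ref{cone} extend these results to arbitrary $Z$. Tracial fibres over arbitrary characters are studied by Gao and Jekel \cite{GJ}, fields of Hilbert spaces over Stonean spaces by Takemoto \cite{T}, and a different reduction of standard algebras by Riedel \cite{Ri}. Isomorphisms of projection lattices were described by Mori \cite{M}, but we shall not need that description.

Section \ref{prel} collects the tools. Sections \ref{seccomm} and \ref{seccone} reduce the commutant and the positive cone. Section \ref{secmaps} treats the maps carrying $M$ onto $M'$, and Section \ref{secfib} examines which fibres are standard. The main theorem is assembled in Section \ref{secmain}.

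\section{Preliminaries on standard forms and Hilbert modules}\label{prel}

Besides the comparison theory of projections, we use the following classical facts.
\begin{itemize}
\item[(S1)] Every von Neumann algebra has a Haagerup standard form \cite{H}, and $*$-isomorphisms between standard algebras are spatial \cite[10.15]{SZ}. Hence every standard $M\subset\cb(H)$ belongs to some Haagerup standard form $(M,H,J,\gp)$.
\item[(S2)] In a Haagerup standard form, each normal positive form on $M$, or on $M'$, is $\f_\eta$ for some $\eta\in\gp$. Each vector fixed by $J$ is a difference of two orthogonal vectors of $\gp$ \cite{H}.
\item[(S3)] An algebra having a cyclic vector and a separating vector is standard (\cite[Corollaire 1]{DM} and Tomita's theorem). If $M$ is of countable type, there is a central $p$ such that $M_p$ has a cyclic vector and $M_{1-p}$ a separating one \cite[7.18]{SZ}. If $M$ has a separating vector, each normal positive form on $M$ is some $\f_\eta$ \cite[7.2.3]{KR}.
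\item[(S4)] A properly infinite algebra is \emph{uniform of type} $\gamma\ge\aleph_0$ if its unit is a sum of $\gamma$ equivalent orthogonal projections, each of which splits along the centre into projections of countable type. Every properly infinite algebra is a direct sum of uniform ones. A $*$-isomorphism between algebras whose commutants are uniform of the same type is spatial \cite[8.5, 8.6]{SZ}.
\end{itemize}
Standardness passes to commutants, central summands and direct sums. Recall also that $g_1,g_2\in\cp(M')$ with the same central support are equivalent exactly when the canonical isomorphism $M_{g_1}\to M_{g_2}$ is spatial.

Let $e$ be a full abelian projection. The $Z$-valued inner product of $Ne$ is determined by $y^*x=\ip xy e$, and we put $|x|^2:=\ip xx$. By \cite[Theorem 3]{FZ}, $L^{Ne}$ is a $*$-isomorphism of $N$ onto the algebra of all bounded $Z$-linear maps of $Ne$.

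An abelian von Neumann algebra has a cyclic vector if and only if it is maximal abelian and of countable type. Therefore the projections $[Z\eta]$, $\eta\in H$, are precisely the abelian projections of $N$ whose central support is of countable type in $Z$. In particular, for each $q\in\cp(Z)$ of countable type in $Z$ there is $\xi$ with $[Z\xi]=qe$. We call $(q,\xi)$ a \emph{chart} for $e$. An \emph{atlas} is a family of charts $(q_\iota,\xi_\iota)$ with $\sum q_\iota=1$; atlases exist by Zorn's lemma. A bounded family $(a_\iota)$ in $M$, $M'$ or $Ne$ can be \emph{glued} to the element $\sum q_\iota a_\iota$ of the same space.

\begin{prop}\label{chart}
Let $(q,\xi)$ be a chart for $e$.
\begin{itemize}
\item[(i)] $(zx\xi\,|\,y\xi)=\f_\xi(z\ip xy)$ for $x,y\in Ne$ and $z\in Z$. For $t\in Z$, we have $tq\ge0$ if and only if $\f_\xi(zt)\ge0$ for all $z\in Z^+$.
\item[(ii)] The map $x\mapsto x\xi$ is injective on $qNe$. It sends the closed ball of radius $c$ onto the set of all $\eta\in H$ with $\f_\eta\le c^2\f_\xi$ on $Z$.
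\end{itemize}
\end{prop}

\begin{proof}
The formula in (i) follows from the definition of $\ip xy$. The condition on $t$ says that $tqe\ge0$, and $z\mapsto ze$ is faithful on $Z$.

An element $x=xqe$ is determined by the vectors $xz\xi=zx\xi$, $z\in Z$, and $\|zx\xi\|\le\|x\|\,\|z\xi\|$. Conversely, let $\f_\eta\le c^2\f_\xi$ on $Z$. Then $z\xi\mapsto z\eta$, extended by continuity to $qeH$ and by $0$ on its complement, commutes with $Z$ and has norm at most $c$.
\end{proof}

For $\om\in\Omega$, let $H_\om$ be the Hausdorff completion of $Ne$ with respect to $\om(\ip xy)$, and let $x_\om$ be the image of $x$. The formula $\pi_\om(a)x_\om=(ax)_\om$ defines a representation of $N$ with $\pi_\om(z)=\om(z)1$ for $z\in Z$. Up to unitary equivalence it does not depend on $e$: any other full abelian projection is $f=v^*v$ with $vv^*=e$, and $x\mapsto xv$ identifies $Ne$ with $Nf$.

\begin{prop}\label{fibre}
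Let $\om\in\Omega$.
\begin{itemize}
\item[(i)] Every vector of $H_\om$ is of the form $x_\om$.
\item[(ii)] For $h\in\cp(N)$, $\pi_\om(h)=0$ if and only if $\om(z_N(h))=0$.
\item[(iii)] If $g\in\cp(M')$ has central support $1$, then the fibre at $\om$ of $M_g$, along $Z_g\cong Z$, is spatially isomorphic to $(M_\om)_{\pi_\om(g)}$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Let $q$ be the spectral projection of $|x|^2$ for $[0,\|x_\om\|^2+\varepsilon]$. Then $\om(q)=1$, so $(qx)_\om=x_\om$, and $\|qx\|^2\le\|x_\om\|^2+\varepsilon$. Thus $\|x_\om\|$ is a quotient norm of the Banach space $Ne$, and no completion is needed.

(ii) Put $q=z_N(h)$. One implication follows from $h\le q$. For the other, $qe\precsim h$ gives $x\in hNe$ with $x^*x=qe$, so $\|\pi_\om(h)x_\om\|^2=\om(q)$.

(iii) Since $z_N(g)=1$, we may take $e\le g$. The module associated with $M_g$ is then $gNe$, whose image in $H_\om$ is $\pi_\om(g)H_\om$.
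\end{proof}

\section{The reduction of the commutant}\label{seccomm}

We first prove a $Z$-valued inequality, which can then be evaluated at any character. The idea of controlling the error by the positive part of a difference of vector forms comes from \cite[Lemma 3.21]{AH} and \cite{HW}.

\begin{prop}\label{ineq}
Given $x_1,\dots,x_n,y_1,\dots,y_n\in Ne$, put
\[
F(a):=\sum_{k,l}\big(\ip{a_{kl}y_l}{y_k}-\ip{a_{kl}x_l}{x_k}\big),\qquad a=(a_{kl})\in\mat_n(M).
\]
There exist a projection $r\in\mat_n(M)$ and a contraction $b\in M'$ such that
\begin{equation}\label{key}
\sum_k|y_k-bx_k|^2\le F(r).
\end{equation}
\end{prop}

\begin{proof}
Since $F$ is $Z$-linear, gluing reduces the proof to finding, for a chart $(q,\xi)$, a pair $r,b$ for which \eqref{key} holds after multiplication by $q$.

Let $\alpha=(x_k\xi)_k$ and $\beta=(y_k\xi)_k$ in $H^n$, and let $\psi=\f_\beta-\f_\alpha$ on $\mat_n(M)$. Then $\psi=\f_\xi\circ F$. Let $r$ be the support of the positive part $\psi_+$, so that $\psi_+=\psi(\,\cdot\,r)$, and let $(\rho,K,\zeta)$ be the GNS triple of $\psi_+$. From $\psi\le\psi_+$ we get
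\[
\|a\beta\|^2\le\|a\alpha\|^2+\|\rho(a)\zeta\|^2,\qquad a\in\mat_n(M).
\]
Hence $a\alpha\oplus\rho(a)\zeta\mapsto a\beta$, extended by $0$ on the orthogonal complement of its domain, defines a contraction $W:H^n\oplus K\to H^n$ with $W(a\oplus\rho(a))=aW$.

The restriction of $W$ to $H^n$ commutes with $\mat_n(M)$, so it is the diagonal action of a contraction $b\in M'$. If $w$ is the restriction to $K$, then $\beta-b\alpha=w\zeta$. For $z\in Z$ we obtain
\begin{align*}
\f_\xi\Big(z^*z\sum_k|y_k-bx_k|^2\Big)&=\|z(\beta-b\alpha)\|^2=\|w\rho(z)\zeta\|^2\\
&\le\psi_+(z^*z)=\f_\xi(z^*zF(r)).
\end{align*}
Now apply Proposition \ref{chart}(i).
\end{proof}

\begin{thm}\label{comm}
For every $\om\in\Omega$,
\[
\pi_\om(M)'=\pi_\om(M')''\qquad\text{and}\qquad M_\om=\pi_\om(M')'.
\]
In fact, each $t\in\pi_\om(M)'$ agrees on any given finite subset of $H_\om$ with $\pi_\om(b)$ for some $b\in M'$ with $\|b\|\le\|t\|$.
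\end{thm}

\begin{proof}
It suffices to prove the last assertion for $\|t\|=1$. By Proposition \ref{fibre}(i), we can write the given vectors as $(x_k)_\om$ and their images under $t$ as $(y_k)_\om$. Take $r,b$ from Proposition \ref{ineq}. The projection $Q=(\pi_\om(r_{kl}))_{k,l}$ commutes with the diagonal action of $t$ on $H_\om^n$. With $\alpha=((x_k)_\om)_k$, this gives
\[
\om(F(r))=\|Qt\alpha\|^2-\|Q\alpha\|^2\le0.
\]
Applying $\om$ to \eqref{key}, we get $(y_k)_\om=\pi_\om(b)(x_k)_\om$ for all $k$.
\end{proof}

Any type I $W^*$-algebra can be represented as the commutant of its centre. So Theorem \ref{comm} answers the question of \cite[Section 5]{FZ} in full generality, and the algebras $M_\om$ allowed in \cite[Proposition 6]{FZ} are unique.

\section{The reduction of the positive cone}\label{seccone}

Let $(M,H,J,\gp)$ be a Haagerup standard form. For $z\in Z^+$ we have $z=z^{1/2}Jz^{1/2}J$, so $z\gp\subset\gp$. Call a full abelian projection $e$ \emph{adapted} to $\gp$ if it has an atlas $(q_\iota,\xi_\iota)$ with all $\xi_\iota\in\gp$.

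Adapted projections exist. Take a maximal family of non-zero $\xi_\iota\in\gp$ for which the projections $q_\iota=[N\xi_\iota]\in Z$ are mutually orthogonal. Since $\gp$ is total and invariant under $\cp(Z)$, we have $\sum q_\iota=1$, and $e=\sum[Z\xi_\iota]$ is adapted.

Fix an adapted $e$ with such an atlas. Then $JeJ=e$ and $JNJ=N$. Thus $Tx:=JxJ$ is a $Z$-antilinear involution of $Ne$, and
\begin{equation}\label{T}
Te=e,\qquad\ip{Tx}{Ty}=\ip yx,\qquad TL^{Ne}(a)T=L^{Ne}(JaJ)\quad(a\in N).
\end{equation}
Define
\[
\gp_e:=\{x\in Ne;\ x\xi_\iota\in\gp\text{ for all }\iota\},
\]
\begin{equation}\label{JP}
J_\om x_\om:=(Tx)_\om,\qquad\gp_\om:=\{x_\om;\ x\in\gp_e\}.
\end{equation}

\begin{thm}\label{cone}
$(M_\om,H_\om,J_\om,\gp_\om)$ is a Haagerup standard form for every $\om\in\Omega$.
\end{thm}

\begin{proof}
By \eqref{T}, $J_\om$ is an antiunitary involution with $J_\om\pi_\om(a)J_\om=\pi_\om(JaJ)$. Theorem \ref{comm} yields $J_\om M_\om J_\om=M_\om'$. By Proposition \ref{chart}, $Tx=x$ and $\ip xy\ge0$ for $x,y\in\gp_e$. So $\gp_\om$ is fixed pointwise by $J_\om$ and is contained in its dual cone.

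We claim that each $x=Tx\in Ne$ is $x_+-x_-$ with $x_\pm\in\gp_e$ and $\ip{x_+}{x_-}=0$. Fix $\iota$ and write $x\xi_\iota=\eta_+-\eta_-$ as in (S2). The form $z\mapsto(z\eta_+\,|\,\eta_-)$ on $Z$ is positive and vanishes at $1$, so it is zero. Hence, on $Z$,
\[
\f_{\eta_+}+\f_{\eta_-}=\f_{x\xi_\iota}\le\|x\|^2\f_{\xi_\iota}.
\]
Therefore $\eta_\pm=x_{\iota,\pm}\xi_\iota$ with $x_{\iota,\pm}\in q_\iota Ne$ of norm at most $\|x\|$. Gluing proves the claim.

Now let $x_\om$ be in the dual cone of $\gp_\om$. By the claim,
\[
x=x_1-x_2+i(x_3-x_4),\qquad x_k\in\gp_e,\quad\ip{x_1}{x_2}=\ip{x_3}{x_4}=0.
\]
The imaginary parts of $(x_\om\,|\,(x_3)_\om)$ and $(x_\om\,|\,(x_4)_\om)$ are $\|(x_3)_\om\|^2$ and $-\|(x_4)_\om\|^2$, so both vectors vanish. Then $0\le(x_\om\,|\,(x_2)_\om)=-\|(x_2)_\om\|^2$, whence $x_\om=(x_1)_\om\in\gp_\om$. Thus $\gp_\om$ is self-dual, and in particular closed and total.

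The inclusion $aJ_\om aJ_\om\gp_\om\subset\gp_\om$ is clear for $a\in\pi_\om(M)$. It extends to $M_\om$ by Kaplansky's density theorem.

The condition on the centre follows from the others \cite[Lemma 3.19]{AH}; here is a direct check. For a central projection $c$ of $M_\om$, the central projections $c_1=c(1-J_\om cJ_\om)$ and $c_2=J_\om c_1J_\om$ are orthogonal. With $a=c_1-c_2$ and $\eta\in\gp_\om$,
\[
0\le(aJ_\om aJ_\om\eta\,|\,\eta)=-\|(c_1+c_2)\eta\|^2.
\]
So $c_1=c_2=0$, that is, $J_\om cJ_\om=c$.
\end{proof}

\section{Maps carrying a von Neumann algebra onto its commutant}\label{secmaps}

Let $\cc$ be the set of non-zero projections of countable type in $C=Z(M)$. For $p\in\cc$, let $n(p)$ be the least cardinality of a set $S\subset H$ which is \emph{separating} for $Mp$, meaning that $a\in Mp$ and $aS=\{0\}$ imply $a=0$. Define $n'(p)$ in the same way with $M'p$. Both functions are increasing, and $n(p)\le\aleph_0$ exactly when $Mp$ is of countable type.

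Call $p\in\cc$ \emph{homogeneous} if $n$ and $n'$ are constant on its non-zero central subprojections. Minimising first $n$ and then $n'$, we see that each non-zero central projection majorises a homogeneous one, hence is an orthogonal sum of homogeneous ones. Let $p_-$, $p_0$, $p_+$ be the suprema of the homogeneous $p$ with
\[
n'(p)<n(p),\qquad n'(p)=n(p),\qquad n'(p)>n(p),
\]
respectively. They are mutually orthogonal and have sum $1$. Replacing $M$ by $M'$ interchanges $p_-$ and $p_+$.

\begin{defin}
$M$ is \emph{balanced} if $\aleph_0\cdot n(p)=\aleph_0\cdot n'(p)$ for all $p\in\cc$.
\end{defin}

This holds whenever $M$ and $M'$ are of countable type, in particular whenever $H$ is separable.

\begin{prop}\label{card}
\begin{itemize}
\item[(i)] Let $p$ be homogeneous, with $Mp$ and $M'p$ properly infinite and $\aleph_0\cdot n(p)=\aleph_0\cdot n'(p)$. Then $M_p$ is standard.
\item[(ii)] For $p\in\cp(C)$, $M_p$ is standard if and only if $p\le p_0$. Standard algebras are balanced.
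\item[(iii)] If $p\le p_-+p_0$ is homogeneous, then each normal positive form on $M'p$ is $\f_\eta$ for some $\eta\in pH$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Let $Mh$ be a non-zero uniform summand of $Mp$, of type $\gamma$. As $h\in\cc$, $h$ is a sum of $\gamma$ non-zero projections of countable type. Each of these is a countable sum of projections $[M'\eta]$, so $n(h)\le\gamma$. Each vector is annihilated by all but countably many of them, so $\gamma\le\aleph_0\cdot n(h)$. Thus $Mp$ is uniform of type $\aleph_0\cdot n(p)$, and likewise $M'p$. The commutant of a standard representation of $Mp$ is anti-isomorphic to $Mp$, so by (S4) that representation is spatial.

For the rest, observe that a homogeneous $p$ has two properties. First, if $n(p)>\aleph_0$, then $Mp$ is properly infinite, because a finite algebra with centre of countable type is of countable type; similarly for $n'$ and $M'$. Second, by (S3) applied to $M_p$ or to its commutant, $\min(n(p),n'(p))$ is either $1$ or uncountable.

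(ii) If $M_p$ is standard, its conjugation shows that $n=n'$ on all members of $\cc$ below $p$. Conversely, we may assume that $p\le p_0$ is homogeneous. If $n(p)=n'(p)=1$, use (S3). Otherwise both are uncountable and (i) applies.

(iii) If $n'(p)=1$, use (S3). Otherwise $n(p)\ge n'(p)>\aleph_0$, so $Mp$ contains a sequence of isometries $v_k$ of $pH$ with orthogonal ranges. A normal positive form $\sum_k\f_{\eta_k}$ on $M'p$ is then $\f_\eta$ with $\eta=\sum_kv_k\eta_k$.
\end{proof}

For $p\in\cc$, the projection $q=z_N(p)$ is of countable type in $Z$, because $Zq\cong Zp\subset Cp$. So there is a chart $(q,\xi)$ with $p\le q$.

The next proof places a whole sequence in a single orbit of $M$. This device is taken from the automatic continuity argument of \cite[Section 5]{FZ0}; here it yields additivity as well.

\begin{prop}\label{auto}
Let $p\le p_-+p_0$ be homogeneous, and let $B:pNe\to pNe$ be any map with $B(ax)=aB(x)$ for all $a\in M$. Then $B$ is left multiplication by an element of $M'p$.
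\end{prop}

\begin{proof}
Take a chart $(q,\xi)$ with $p\le q$. Let $x_k\in pNe$ satisfy $\sum_k\|x_k\|^2<\infty$. By Proposition \ref{card}(iii), there is $\eta\in pH$ with $\f_\eta=\sum_k\f_{x_k\xi}$ on $M'$. Since $Z\subset M'$, Proposition \ref{chart}(ii) gives $\eta=y\xi$ with $y\in pNe$. Since $\f_{x_k\xi}\le\f_\eta$ on $M'$, the rule $b\eta\mapsto bx_k\xi$, $b\in M'$, defines a contraction $a_k\in M$. Then $a_ky\xi=x_k\xi$, so $a_ky=x_k$.

It follows that
\[
B(x_1+x_2)=(a_1+a_2)B(y)=B(x_1)+B(x_2),\qquad\sup_k\|B(x_k)\|\le\|B(y)\|.
\]
As $Z\subset M$, the map $B$ is $Z$-linear. It is bounded on every square summable sequence, hence bounded. So $x\mapsto B(px)$ is $L^{Ne}(b)$ for some $b\in N$. Since $L^{Ne}$ is injective, $b$ commutes with $M$ and $b=bp$.
\end{proof}

In the following theorem nothing is assumed about the centre.

\begin{thm}\label{swap}
Suppose that one of the following is given:
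\begin{itemize}
\item[(a)] an order automorphism $\theta$ of $\cp(N)$ with $\theta(\cp(M))=\cp(M')$;
\item[(b)] a multiplicative bijection $j:N\to N$ with $j(M)=M'$;
\item[(c)] full abelian projections $e,f$ and a bijection $T:Ne\to Nf$ with $TL^{Ne}(M)T^{-1}=L^{Nf}(M')$.
\end{itemize}
Then $\sigma(p)=\theta(p)$, $\sigma(p)=j(p)$, or $L^{Nf}(\sigma(p))=TL^{Ne}(p)T^{-1}$, respectively, defines an automorphism $\sigma$ of the Boolean algebra $\cp(C)$, and
\[
\sigma(p_0)=p_0,\qquad\sigma(p_-)=p_+,\qquad\sigma(p_+)=p_-.
\]
\end{thm}

\begin{proof}
Note first that every automorphism of $\cp(C)$ preserves $\cc$.

(a) Let $A$ be a von Neumann algebra with $Z\subset A\subset N$, so that also $Z\subset A'\subset N$. A projection $g\in N$ belongs to $A'$ if and only if
\[
g=(g\wedge g_1)\vee(g\wedge g_2)\quad\text{whenever }g_1,g_2\in\cp(A),\ g_1\vee g_2=1.
\]
For necessity, $g(g_1H+g_2H)$ is dense in $gH$; for sufficiency, take $g_2=1-g_1$. We deduce in turn that $\theta$ maps $\cp(M')$ onto $\cp(M)$, $\cp(C)$ onto itself, and $\cp(C')$ onto itself.

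A projection $g\in C'$ is abelian in $C'$ exactly when its subprojections in $C'$ are the $g\wedge p$, $p\in\cp(C)$. So $\theta$ permutes the abelian projections of $C'$. Those below a given $p\in\cc$ are the $[C\eta]$, $\eta\in pH$, and $h\in\cp(M)$ fixes $\eta$ if and only if $h\ge[C\eta]$. Consequently $n(p)$ is the least cardinality of a set of abelian projections of $C'$ whose least majorant in $\cp(M)$ is $p$. The same holds for $n'$ and $M'$. Hence $n'(\sigma(p))=n(p)$ and $n(\sigma(p))=n'(p)$, which gives the conclusion.

(b) For idempotents $s,t\in N$, we have $l(s)\le l(t)$ if and only if $ts=s$. So $\theta(l(s)):=l(j(s))$ is a well defined map as in (a). Moreover $j(C)=C$, and the idempotents of $C$ are projections, so $\theta=j$ on $\cp(C)$.

(c) There is a multiplicative bijection $\Psi:M\to M'$ with $T(ax)=\Psi(a)T(x)$. It maps $C$ onto $C$, and $\sigma$ is its restriction to $\cp(C)$. Also $\Psi(0)=0$, $T(0)=0$, $\Psi(Mp)=M'\sigma(p)$ and $T(pNe)=\sigma(p)Nf$.

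For $p\in\cc$, the cardinals $n(p)$ and $n'(p)$ can be computed with separating subsets of $Ne$, or of $Nf$, instead of $H$. Indeed, let $(q,\xi)$ be a chart with $p\le q$. Then $x\in Ne$ and $x\xi\in H$ have the same left annihilator in $Nq$. Conversely, for $\eta\in H$ we have $[Z\eta]\precsim e$, so $[Z\eta]=xx^*$ for some $x\in Ne$, and $x$ and $\eta$ have the same left annihilator in $N$. It follows that $n'(\sigma(p))=n(p)$.

Now let $p\le p_-+p_0$ be homogeneous, and let $S\subset pNe$ be separating for $M'p$. For $a\in M\sigma(p)$, the map $x\mapsto T^{-1}(aT(x))$ of $pNe$ commutes with the action of $M$. By Proposition \ref{auto}, it is left multiplication by some $b\in M'p$. If $aT(S)=\{0\}$, then $bS=\{0\}$, so $b=0$ and $a=0$. Thus $T(S)$ is separating for $M\sigma(p)$, and
\[
n(\sigma(p))\le n'(p)\le n(p)=n'(\sigma(p)),
\]
the second inequality being strict if $p\le p_-$.

Each non-zero central projection majorises some $p$ such that both $p$ and $\sigma(p)$ are homogeneous. Hence
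\[
\sigma(p_-)\le p_+,\qquad\sigma(p_-+p_0)\le p_++p_0.
\]
The same argument for $M'$ and $T^{-1}$ gives the opposite inequalities, and the conclusion follows by taking differences.
\end{proof}

\begin{defin}
We call $\sigma$ the \emph{central action} of $\theta$, $j$ or $T$. An automorphism $\sigma$ of $\cp(C)$ is \emph{flip-free} if there is no $p\ne0$ with $p\,\sigma(p)=0$ and $\sigma^2(p)=p$.
\end{defin}

The identity is flip-free, and so is every automorphism of odd order or with ergodic square. By Theorem \ref{swap}, a flip-free central action forces $p_0=1$. No other central action does so, as the following extension of the example in \cite[Remark 2]{FZ} shows.

\begin{prop}\label{sharp}
Let $C$ be an abelian $W^*$-algebra and $\sigma$ an automorphism of $\cp(C)$ which is not flip-free. There are a non-standard von Neumann algebra $M$ with centre $C$ and an antiunitary $V$ such that $VMV^{-1}=M'$ and $VpV^{-1}=\sigma(p)$ for all $p\in\cp(C)$.
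\end{prop}

\begin{proof}
Represent $C$ in standard form on $K$, with conjugation $J$. By Stone duality $\sigma$ extends to a $*$-automorphism of $C$, which by (S1) is implemented by a unitary $U$. Choose $p\neq0$ with $p\,\sigma(p)=0$ and $\sigma^2(p)=p$. Then $r=p+\sigma(p)$ commutes with $UJ$. On $(1-r)K\oplus(rK\otimes\bc^2)$ put
\[
M=C(1-r)\oplus(Cp\otimes\mat_2(\bc))\oplus(C\sigma(p)\otimes1),\qquad V=UJ\oplus(UJ\otimes J_2),
\]
where $J_2$ is complex conjugation. The commutant is obtained by interchanging $p$ and $\sigma(p)$, so it equals $VMV^{-1}$. The summand $M_p$ is non-abelian with abelian commutant, hence not standard.
\end{proof}

For any $\sigma$-invariant $Z\subset C$, conjugation by $V$ provides maps of all three kinds in Theorem \ref{swap}.

\section{The standardness of the fibres}\label{secfib}

We need a bounded version of the coupling function. Let $(\lambda(M),K,J,\gp)$ be a Haagerup standard form of $M$, and identify $M$ with
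\[
\widetilde M:=\{a\oplus\lambda(a);\ a\in M\}\subset\cb(H\oplus K).
\]
The projections $g_1,g_2$ onto $H,K$ belong to $R:=\widetilde M'$ and have central support $1$. Moreover $g_1Rg_1=M'$, while $g_2Rg_2$ is anti-isomorphic to $M$. Let $m,m'\in\cp(C)$ be the largest projections such that $Mm$ and $M'm'$ are finite. Then $Rmm'$ is finite. Writing $\tau$ for centre valued traces, we define
\[
\delta=\delta_M:=\tau_R\big((g_1-g_2)mm'\big)+m-m'\in C.
\]
On $mm'$, the traces of $g_1$ and $g_2$ are $(1+\delta)/2$ and $(1-\delta)/2$. The classical reciprocity of the coupling function takes the form
\begin{equation}\label{recip}
\delta_{M'}=-\delta_M.
\end{equation}
To see this, let $\xi\in mm'H$ and let $\eta\in\gp$ represent $\f_\xi|_M$. In $R$ we have $[M\xi]\sim[\lambda(M)\eta]=J\lambda([M'\xi])J$, so
\[
(1+\delta)\,\tau_{M'}([M\xi])=(1-\delta)\,\tau_M([M'\xi]).
\]
These equations determine $\delta mm'$, and their symmetry gives \eqref{recip}.

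For a projection $g$, let $k\cdot g$ be the diagonal matrix with $k$ entries $g$, padded with zeros when compared with a larger matrix. Relations $k\cdot g\precsim l\cdot g'$ are preserved by $*$-homomorphisms, normal or not.

\begin{thm}\label{points}
Let $\om\in\Omega$. If $M_\om$ is standard, then $\pi_\om(\delta)=0$. The converse holds if $M$ is balanced, and also if $M$ or $M'$ is finite.
\end{thm}

\begin{proof}
A tilde marks the objects attached to the reduction of $\widetilde M$ along $Z$. Put $G_i=\widetilde\pi_\om(g_i)\in(\widetilde M_\om)'$. By Proposition \ref{fibre}(iii) and Theorem \ref{cone}, $(\widetilde M_\om)_{G_1}$ is spatially isomorphic to $M_\om$, and $(\widetilde M_\om)_{G_2}$ is standard. By Proposition \ref{fibre}(ii), $\pi_\om$ and $\widetilde\pi_\om$ annihilate the same projections of $C$.

Assume that $M_\om$ is standard. Fix $k\ge1$ and let $h$ be the spectral projection of $\delta$ for $[\frac1{2k+1},1]$. Then $h\le m$ and
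\begin{equation}\label{big}
(k+1)\cdot g_2h\precsim k\cdot g_1h.
\end{equation}
On $hm'$ this follows by comparing traces. On $h(1-m')$ the left side is finite, and the right side is properly infinite with the same central support.

Suppose that $\pi_\om(h)\ne0$, and choose $x\in h\widetilde N\widetilde e$ with $x_\om\ne0$. For each chart $(q_\iota,\xi_\iota)$ of an atlas, the normal positive form $a\mapsto\f_{x\xi_\iota}(\tau_M(ah))$ on $M$ is represented by a vector of $K$. It agrees with $\f_{x\xi_\iota}$ on $Z$. Proposition \ref{chart} and gluing therefore give $y\in g_2\widetilde N\widetilde e$ with
\[
\ip{ay}{y}=\ip{\tau_M(ah)x}{x},\qquad a\in M.
\]
So $\f_{y_\om}$ is a non-zero trace on $\widetilde\pi_\om(M)$, hence on $\widetilde M_\om$. Its support $c\neq0$ is central, $\widetilde M_\om c$ is finite, and $c\le\widetilde\pi_\om(h)$.

Since $G_2y_\om=y_\om$, the central support of $G_2c$ is $c$. By \eqref{big},
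\[
(k+1)\cdot G_2c\precsim k\cdot G_1c,
\]
so $G_1c$ also has central support $c$. Both projections induce standard representations of the finite algebra $\widetilde M_\om c$. Hence they are finite and, by (S1), equivalent. This contradicts the last display.

Thus $\pi_\om(h)=0$ for every $k$, that is, $\pi_\om(\delta)\le0$. By Theorem \ref{comm}, $(M')_\om=(M_\om)'$ is standard as well, so \eqref{recip} gives $\pi_\om(\delta)\ge0$.

Conversely, assume that $\pi_\om(\delta)=0$ and that one of the additional hypotheses holds. Then $g_1\sim g_2$ on $(1-m)(1-m')$: either this projection is zero, or Proposition \ref{card}(i) and (S1) apply. Now let $h$ be the spectral projection of $|\delta|$ for $[0,\frac1{2k+1}]$. Then $h\le mm'+(1-m)(1-m')$, and comparing traces on $hmm'$ we get
\[
k\cdot g_1h\precsim(k+1)\cdot g_2h,\qquad k\cdot g_2h\precsim(k+1)\cdot g_1h.
\]
Since $1-h\le(2k+1)|\delta|$, we have $\pi_\om(1-h)=0$, so $\widetilde\pi_\om(h)=1$. Hence
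\[
k\cdot G_1\precsim(k+1)\cdot G_2,\qquad k\cdot G_2\precsim(k+1)\cdot G_1\qquad(k\ge1).
\]
In particular $G_1$ and $G_2$ are finite on the same central projections; let $c$ be the largest one. Letting $k\to\infty$, we see that $G_1c$ and $G_2c$ have the same centre valued trace, so they are equivalent. On $1-c$ both are properly infinite, so there $G_1\precsim2\cdot G_2\sim G_2$ and, symmetrically, $G_2\precsim G_1$. Thus $G_1\sim G_2$, and $M_\om$ is standard.
\end{proof}

\begin{rem}
Let $M=\bigoplus_n\mat_n(\bc)\otimes1$ act on $\bigoplus_n\bc^n\otimes\bc^{n+1}$, and let $Z=Z(M)$. Then $\delta=(\frac1{2n+1})_n$. The standard fibres are exactly those at the free ultrafilters, although $M$ has no non-zero standard summand.
\end{rem}

One would like $M$ to be standard as soon as all its fibres are, with no further hypothesis. The next theorem determines the algebras $Z$ for which this is true.

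\begin{thm}\label{atomic}
\begin{itemize}
\item[(i)] If $Z$ is atomic and $M_\om$ is standard for all $\om$ in a dense subset of $\Omega$, then $M$ is standard.
\item[(ii)] Every abelian $W^*$-algebra $Z$ which is not atomic is the centre of a non-standard von Neumann algebra all of whose fibres along $Z$ are standard.
\end{itemize}
\end{thm}

\begin{proof}
(i) A minimal projection $q\in Z$ corresponds to an isolated point $\om$, which lies in every dense set. For a chart $(q,\xi)$ with $\|\xi\|=1$, the unitary $x_\om\mapsto x\xi$ identifies $M_\om$ with $M_q$. So $M$ is a direct sum of standard algebras.

(ii) $Z$ has a non-zero summand of countable type without minimal projections. The complementary summand can be represented in standard form, and then its fibres are standard by Theorem \ref{cone}. So we may assume that $Z$ itself is of countable type and has no minimal projections.

Represent $M_0=Z\overline\otimes\cb(\ell^2(\mathbb N))$ in standard form on $H_0$, and let $M=M_0\otimes1$ act on $H_0\otimes\ell^2(I)$, where $I$ has cardinality $\aleph_1$. Then $M$ is of countable type and $M'$ is not, so $M$ is not standard.

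For non-empty countable $A\subset I$, let $g_A\in M'$ be the projection onto $H_0\otimes\ell^2(A)$. Fix $i\in I$ and put $g=g_{\{i\}}$. As $M_0'$ is properly infinite, $g_A\sim g$. Let $\om\in\Omega$ and $G=\pi_\om(g)$. By Proposition \ref{fibre}(iii) and Theorem \ref{cone}, $(M_\om)_G$ is standard. So it suffices to prove $1\precsim G$ in $M_\om'$.

Take a chart $(1,\xi)$. For each $x\in Ne$ there is a countable $A$ with $g_Ax\xi=x\xi$, hence $g_Ax=x$. Thus the $2^{\aleph_0}$ projections $\pi_\om(g_A)\sim G$ have supremum $1$. Well-order them and use the relation $E\vee F-F\precsim E$. This expresses $1$ as an orthogonal sum of at most $2^{\aleph_0}$ projections, each $\precsim G$.

It remains to find $2^{\aleph_0}$ orthogonal copies of $G$ below $G$. Each non-zero projection of $Z$ splits into two non-zero ones, and $\om$ vanishes on at least one of them. By exhaustion, $1=\sum_{n\ge1}q_n$ with $q_n\in\cp(Z)$ and $\om(q_n)=0$. Choose $v_k\in gM'g$, $k\ge1$, with $v_k^*v_k=g$ and mutually orthogonal ranges. For real $t\ge1$ put
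\[
w_t:=\sum_nq_nv_{\lfloor nt\rfloor}\in gM'g.
\]
Then $w_t^*w_t=g$. If $s\ne t$, then $w_s^*w_t$ is the sum of the $q_ng$ over the finitely many $n$ with $\lfloor ns\rfloor=\lfloor nt\rfloor$, so $\pi_\om(w_s^*w_t)=0$. The projections $\pi_\om(w_tw_t^*)$ are the required copies.
\end{proof}

For unbalanced $M$, we do not determine which zeros of $\om\mapsto\pi_\om(\delta)$ give standard fibres, apart from the finite cases in Theorem \ref{points}. This is not needed below.

\section{The characterization of the standard form}\label{secmain}

We can now state and prove the main result. No linearity, additivity or continuity is assumed in (iii) and (v).

\begin{thm}\label{main}
For von Neumann algebras as in \eqref{setting}, the following conditions are equivalent.
\begin{itemize}
\item[(i)] $M$ is standard.
\item[(ii)] There are a full abelian projection $e\in N$, a $Z$-antiunitary involution $T$ of $Ne$ and a convex cone $\gp_e\subset Ne$ such that $Te=e\in\gp_e$,
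\[
TL^{Ne}(M)T=L^{Ne}(M'),\qquad TL^{Ne}(z)T=L^{Ne}(z^*)\quad(z\in Z(M)),
\]
and \eqref{JP} defines a Haagerup standard form $(M_\om,H_\om,J_\om,\gp_\om)$ at every $\om\in\Omega$.
\item[(iii)] There is a multiplicative bijection $j$ of $N$ with $j(M)=M'$ whose central action is flip-free.
\item[(iv)] There is an order automorphism $\theta$ of $\cp(N)$ with $\theta(\cp(M))=\cp(M')$ whose central action is flip-free.
\item[(v)] There are full abelian projections $e,f\in N$ and a bijection $T:Ne\to Nf$ with $TL^{Ne}(M)T^{-1}=L^{Nf}(M')$ whose central action is flip-free.
\item[(vi)] $M$ is balanced, and $M_\om$ is standard for all $\om$ in a dense subset of $\Omega$.
\end{itemize}
When they hold, every full abelian projection can serve as $e$ in {\rm (ii)} if and only if $M$ has no non-zero properly infinite central summand of countable type.
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii) follows from (S1), \eqref{T} and Theorem \ref{cone}.

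(ii)$\Rightarrow$(v) is clear, the central action being the identity.

(i)$\Rightarrow$(iii) Take $j(a)=JaJ$.

(iii)$\Rightarrow$(iv) was shown in part (b) of the proof of Theorem \ref{swap}.

(iv)$\Rightarrow$(i) and (v)$\Rightarrow$(i) By Theorem \ref{swap}, the central action interchanges the orthogonal projections $p_-$ and $p_+$. Since it is flip-free, both vanish, and Proposition \ref{card}(ii) applies.

(i)$\Rightarrow$(vi) follows from Proposition \ref{card}(ii) and Theorem \ref{cone}.

(vi)$\Rightarrow$(i) By Theorem \ref{points}, for each $x\in Ne$ the continuous function $\om\mapsto\om(|\delta x|^2)$ vanishes on a dense set. So $\delta=0$. Therefore $m=m'$ and $g_1m\sim g_2m$, which shows that $M_m$ is standard. By Proposition \ref{card}(i), so is $M_{1-m}$.

We turn to the last assertion, and fix a Haagerup standard form $(M,H,J,\gp)$. Suppose first that $M$ has no summand of the stated kind. Put $p=1-m$, and let $s\le p$ be a projection of countable type in $M$. If $c\le p$ is central and $(p-s)c\precsim sc$, then $Mc$ is of countable type, so $c=0$. Hence $s\precsim p-s$. It follows that $p-s$ is properly infinite and $p-s\sim p$. Together with the finiteness of $Mm$, this shows that each partial isometry of $M$ with supports of countable type extends to a unitary of $M$.

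Let $e$ be any full abelian projection, with atlas $(q_\iota,\xi_\iota)$. Choose $\eta_\iota\in\gp$ with $\f_{\eta_\iota}=\f_{\xi_\iota}$ on $M'$; then $\eta_\iota\in q_\iota H$. The rule $b\eta_\iota\mapsto b\xi_\iota$, $b\in M'$, defines a partial isometry of $M$ whose supports $[M'\eta_\iota]$ and $[M'\xi_\iota]$ are of countable type. Extend these partial isometries to unitaries and glue them. We obtain a unitary $u\in M$ with $u\eta_\iota=\xi_\iota$ for all $\iota$. So $e$ is adapted to the cone of the Haagerup standard form $(M,H,uJu^*,u\gp)$, and Theorem \ref{cone} applies.

Conversely, let $M_p$ be a non-zero properly infinite summand of countable type. Being standard, it has a cyclic and separating vector $\eta$. Choose $v\in Mp$ with $v^*v=p\ne vv^*$. Then $\xi=v\eta$ is still cyclic for $M_p$, but it is annihilated by $a=p-vv^*\neq0$. Complete $[Z\xi]$, whose central support in $N$ is $z_N(p)$, to a full abelian projection $e$. Then $pe=[Z\xi]$, so $ae=0$.

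If $T$ were as in (ii) for this $e$, we would have $TL^{Ne}(a)T=L^{Ne}(b)$ with $0\ne b\in M'p$. From $Te=e$ we would get $be=T(ae)=0$, so $b\xi=0$. This contradicts the cyclicity of $\xi$.
\end{proof}

Each of the conditions (ii)--(vii) of \cite[Theorem 6]{FZ} is a special case of (iii) or (v) above, with an antilinear map and trivial central action. For $Z=\bc$ we have $Ne\cong H$, and (v) strengthens \cite[Theorem 2.4]{FZ0} in the same way. The two side conditions which remain are optimal: flip-freeness cannot be weakened, by Proposition \ref{sharp}, and balancedness can be omitted for all $M$ exactly when $Z$ is atomic, by Theorem \ref{atomic}.

\end{document}
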